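\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\Hh{\mathbb H}

\title{Few-factor representations of the rough Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The rough Heston model is commonly replaced by a Markovian affine model with $n$ factors, and the best known pricing error is of order $\exp(-c\sqrt n)$. We show that far fewer factors are needed when the coefficients may depend on time. Given any finite set of dates, we construct an explicit $n$-factor affine diffusion which reproduces the joint law of the rough Heston prices at these dates up to $\exp(-cn/\log n)$ in total variation. For a single date, one factor is enough and there is no error. The rough Heston smile is generated by exactly one classical Heston model with zero long-term level, the same forward variance curve, and time-dependent correlation and volatility of variance.
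\end{abstract}

\section{Introduction}

Statistical evidence \cite{GJR} and the shape of short-dated smiles have made rough volatility a standard modelling choice. Its most tractable instance is the rough Heston model \cite{ER},
\begin{equation}\label{rH}
dS_t=S_t\sqrt{V_t}\,dW_t,\qquad
V_t=V_0+\int_0^tK(t-s)\big((\theta(s)-\lambda V_s)ds+\nu\sqrt{V_s}\,dB_s\big),
\end{equation}
where $K(t)=t^{\alpha-1}/\Gamma(\alpha)$, $\alpha=H+1/2$ and $H\in(0,1/2)$. Since $V$ is not Markovian, Abi Jaber and El Euch \cite{AE} proposed to replace $K$ by a sum $K^n$ of $n$ exponentials, which gives an affine diffusion with $n$ variance factors. They proved convergence in law and bounded the error on call prices by the $L^1$ distance between the kernels.

The cost of using such a model is governed by $n$, so later work asked how small $n$ can be. Algebraic strong rates for Volterra processes are given in \cite{Ha,AK}, and root-exponential ones in \cite{BB1,CKP}. For European options under \eqref{rH}, the best bound we know of is due to Bayer and Breneis \cite{BB2}. It is of order $\exp(-2.38\sqrt{\alpha n})$ for smooth payoffs, so an accuracy $\epsilon$ is reached with about $\log^2(1/\epsilon)$ factors. All these bounds go through a norm of $K-K^n$. Factors tuned to a given pricing task are studied numerically in \cite{Ch}. We compare models in law throughout, which is natural since pathwise uniqueness fails for \eqref{rH}, see \cite{Hu,Ne}.

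We do not approximate $K$ in any norm. A contract observes the price at finitely many dates, and between two of them the solution of the associated Riccati equation is analytic. It is therefore enough to reproduce the action of the fractional derivative on such functions. We do so with mean reversions that are inversely proportional to the time left before the next date. Only $\log\log(1/\epsilon)$ dyadic scales of mean reversion then have to be resolved, instead of $\log(1/\epsilon)$. The construction preserves positivity, so it defines a genuine stochastic volatility model.

Theorem \ref{main1}, our first main result, states that this model reproduces the joint law of $(S_{T_1},\dots,S_{T_m})$ up to $C\exp(-cn/\log n)$ in total variation. Thus $O(\log(1/\epsilon)\log\log(1/\epsilon))$ factors suffice for all bounded payoffs observed at these dates, with no regularity assumption. This covers the smiles of all the maturities $T_k$ at once, as well as discretely monitored barrier puts, Asian puts and capped cliquets.

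Theorem \ref{main2}, our second main result, concerns a single maturity. El Euch, Gatheral and Rosenbaum \cite{EGR} observed that a classical Heston model with a rescaled volatility of variance approximates the rough Heston smile. We prove that time-dependent parameters make the fit exact, and that they are unique and continuous. The proof reads the Heston Riccati equation as a canonical system, so that calibration becomes the inverse spectral problem of Krein and de Branges \cite{dB}. The closest use of this theory that we know of is Kwa\'snicki's representation of L\'evy processes with completely monotone jumps by functionals of Brownian local times \cite{Kw}. Exact Markovian mimicking is also provided by \cite{Gy,BS}, but with coefficients that are conditional expectations under the original model, and the affine structure is lost.

In both theorems the coefficients depend on the dates. We make no claim about time-homogeneous approximations, continuous monitoring, early exercise or non-affine models. We do not prove that the rate $n/\log n$ is optimal, and we have not optimized the constants.

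Section \ref{sec:model} recalls the model. Section \ref{sec:many} treats several dates and Section \ref{sec:one} a single date. Section \ref{sec:proofs} contains the main proofs, and the Appendix collects what we need on Volterra equations and canonical systems.

\section{The rough Heston model}\label{sec:model}

\begin{definition}
Fix $T,S_0,V_0,\nu>0$, $\lambda\ge0$, $\rho\in(-1,1)$, $H\in(0,1/2)$ and a bounded measurable function $\theta\ge0$. The rough Heston model is the continuous weak solution of \eqref{rH} on $[0,T]$ with $V\ge0$, where $W=\rho B+\sqrt{1-\rho^2}B^\perp$ and $(B,B^\perp)$ is a planar Brownian motion.
\end{definition}

This solution exists and is unique in law, and $S$ is a martingale \cite{ALP,AE2}. We may therefore take $B^\perp$ independent of $(V,B)$. The forward variance $\xi(t)=\E[V_t]$ is continuous and positive. We set $X=\log(S/S_0)$ and
$$
L(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad \vartheta=V_0L+\theta,\qquad \Theta=\int_0^T\vartheta(s)ds,
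$$
$$
F(z,x)=\frac{z^2-z}2+(\rho\nu z-\lambda)x+\frac{\nu^2}2x^2 .
$$
Note that $K*L=1$. We use the following transform formula, see \cite[Theorem 7.1]{ALP} and \cite{AE2}. If $z,v$ are smooth functions with $0\le\Re z\le1$ and $v\ge0$, then
\begin{equation}\label{ric}
\Psi(s)=\int_s^TK(r-s)\big(F(z(r),\Psi(r))-v(r)\big)dr
\end{equation}
has a unique continuous solution, $\Re\Psi\le0$, and
\begin{equation}\label{transform}
\E\exp\Big(\int_0^Tz(s)dX_s-\int_0^Tv(s)V_sds\Big)=\exp\Big(\int_0^T\Psi(s)\vartheta(s)ds\Big).
\end{equation}

Fix dates $0=T_0<T_1<\dots<T_m=T$ and call $[T_{k-1},T_k)$ the $k$-th period. Let $R_k=\int_{T_{k-1}}^{T_k}V_sds$. For $u\in\R^m$ and $v\in\R_+^m$, put
$$
\varphi(u,v)=\E\exp\Big(\sum_{k=1}^m\big(iu_k(X_{T_k}-X_{T_{k-1}})-v_kR_k\big)\Big).
$$

\begin{proposition}\label{steps}
Let $z(s)=iu_k$ and $v(s)=v_k$ on the $k$-th period, with $|u_k|\le U$, $v_k\le U^2$ and $U\ge1$. Then \eqref{ric} has a unique continuous solution and $\varphi(u,v)=\exp(\int_0^T\Psi\vartheta)$. Moreover $\Re\Psi\le0$ and $|\Psi|\le cU^2$, where $c$ does not depend on $U$ or on the dates.
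\end{proposition}

\begin{proof}
Approximate $z$ and $v$ almost everywhere by smooth functions with the same bounds, $z$ being imaginary. For these, \eqref{ric} is a linear equation with coefficient $\rho\nu z-\lambda+\nu^2\Psi/2$, whose real part is non-positive. Lemma \ref{lin} gives $|\Psi|\le cU^2$. The solutions are therefore equicontinuous, and we pass to the limit in \eqref{ric} and \eqref{transform} along a subsequence. Uniqueness follows from Gr\"onwall's lemma.
\end{proof}

\section{Nearly exponential approximation at several dates}\label{sec:many}

Extend $\Psi$ by zero after $T$ and let $\Pi(t)=-L'(t)=\alpha t^{-1-\alpha}/\Gamma(1-\alpha)$. Marchaud's inversion formula \cite[\S13]{SKM} turns \eqref{ric} into
\begin{equation}\label{march}
D\Psi(s):=\int_s^\infty\big(\Psi(s)-\Psi(r)\big)\Pi(r-s)dr=F(z(s),\Psi(s))-v(s).
\end{equation}
This holds between the dates, where $\Psi$ is smooth by Lemma \ref{analytic} below. We will replace $D$ by
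\begin{equation}\label{Dp}
D^p\Psi(s)=-\varepsilon(s)\Psi'(s)+\int_s^\infty\big(\Psi(s)-\Psi(r)\big)\Pi^p(s,r)dr,
\end{equation}
where $\varepsilon>0$ and $\Pi^p\ge0$ has low rank. The integer $p\ge9$ controls the accuracy.

\subsection{An approximation of the fractional derivative}

Let $I=\lceil8\log_2p\rceil$. Fix $s$ in the $k$-th period and write $\ell(s)=T_k-s$.

\paragraph{The current period.} For $0\le x<1$, the binomial series reads
\begin{equation}\label{binom}
\Pi(1-x)=\sum_{j\ge1}b_jx^{j-1},\qquad b_j=\frac{\Gamma(j+\alpha)}{\Gamma(\alpha)\Gamma(1-\alpha)\Gamma(j)}.
\end{equation}
Since $b_j=O(j^\alpha)$, the measure $\mu=\sum_jb_jj^{-2}\delta_{1/j}$ is finite. Split $[0,1]$ into the blocks $[0,2^{-I}]$ and $(2^{-i},2^{1-i}]$, $1\le i\le I$. On the first block, replace $\mu$ by its $p$-point Gauss--Radau rule with a node at $0$. On every other block, replace $\mu$ by its $p$-point Gauss rule, or keep it if it has at most $p$ atoms there. Gauss rules on geometric blocks are also used in \cite{Ha,BB1}. We obtain a measure
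$$
\mu^p=w_0\delta_0+\sum_{i\ge1}w_i\delta_{1/\gamma_i},\qquad w_0,w_i>0,\quad\gamma_i\ge1,
$$
with at most $(I+1)p$ atoms. On each block, $\mu^p$ and $\mu$ have the same moments of order less than $p$. We define
\begin{equation}\label{current}
\varepsilon(s)=w_0\ell(s)^{1-\alpha},\qquad
\Pi^p(s,r)=\ell(s)^{-1-\alpha}\sum_{i\ge1}w_i\gamma_i^2\Big(\frac{\ell(r)}{\ell(s)}\Big)^{\gamma_i-1},\quad s<r<T_k.
\end{equation}

\paragraph{The later periods.} We use a geometric mesh with varying degrees, in the spirit of $hp$ methods \cite{BrS}. Split each later period $[a,b)$ into the cells
$$
J_i=a+(b-a)[2^{-i-1},2^{-i}),\quad0\le i<I+p,\qquad J_{I+p}=a+(b-a)[0,2^{-I-p}).
$$
Set $q_i=p$ for $i<I$, $q_i=\max(9,\lceil p/(i-I+1)\rceil)$ for $I\le i<I+p$, and $q_{I+p}=1$. On $J_i$, let $\Pi^p(s,\cdot)$ be the orthogonal projection in $L^2(J_i)$ of $\Pi(\cdot-s)$ onto the polynomials of degree less than $q_i$. Finally, put $\Pi^p(s,r)=\Pi(r-s)$ for $r\ge T$.

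\begin{lemma}\label{positive}
We have $\Pi^p\ge0$ and $\int_{T_k}^\infty\Pi^p(s,r)dr=L(\ell(s))$. For $i<I+p$,
\begin{equation}\label{relative}
\sup_{J_i}|\Pi^p(s,\cdot)-\Pi(\cdot-s)|\le32(q_i+1)2^{-q_i}\inf_{J_i}\Pi(\cdot-s).
\end{equation}
\end{lemma}

\begin{proof}
The centre of $J_i$ is at distance at least $3|J_i|/2$ from $s$. On the complex disc with this centre and radius $|J_i|$, we thus have $|\Pi(\cdot-s)|\le16\inf_{J_i}\Pi(\cdot-s)$. Hence the Taylor polynomial of degree $q_i-1$ has error at most $32\cdot2^{-q_i}\inf_{J_i}\Pi(\cdot-s)$ on $J_i$. Legendre polynomials are bounded by one and $\sum_{j<q}(2j+1)=q^2$, so the projection has norm at most $q_i$ on $L^\infty(J_i)$. This proves \eqref{relative}, and positivity follows from $q_i\ge9$. On the last cell the projection is an average. On every cell it preserves the integral.
\end{proof}

\subsection{Construction of the model}

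The total mass of $\Pi^p(s,\cdot)$ is $\Lambda(s)=L(\ell(s))+\ell(s)^{-\alpha}\sum_{i\ge1}w_i\gamma_i$.

\begin{definition}\label{model}
The model of order $p$ is given by $dS^p_s=S^p_s\sqrt{V^p_s}\,dW_s$, $S_0^p=S_0$ and $V^p_s=Y^0_s/\varepsilon(s)$, where $Y^0$ starts from zero at the beginning of each period and solves
\begin{equation}\label{Y0}
dY^0_s=\Big(\vartheta(s)+\int_0^s\Pi^p(t,s)V^p_tdt-(\lambda+\Lambda(s))V^p_s\Big)ds+\nu\sqrt{V^p_s}\,dB_s.
\end{equation}
\end{definition}

This is a classical Heston model whose mean reversion level is a combination of finitely many averages of the past variance. Indeed, the part of the integral in \eqref{Y0} that comes from the current period is $\sum_{i\ge1}\gamma_iY^i_s/\ell(s)$, where
$$
dY^i_s=\Big(-\frac{\gamma_i}{\ell(s)}Y^i_s+\frac{w_i\gamma_i}{\ell(s)^\alpha}V^p_s\Big)ds,\qquad Y^i_{T_{k-1}}=0.
$$
If $s$ lies in a cell $J$ of the period $[a,b)$, the part that comes from earlier periods is $\sum_je_{J,j}(s)Z^{J,j}_s$. Here the $e_{J,j}$ are the orthonormal polynomials used on $J$, and
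$$
Z^{J,j}_s=\int_0^{s\wedge a}\Big(\int_J\Pi(r-t)e_{J,j}(r)dr\Big)V^p_tdt .
$$
So $(\log S^p,Y,Z)$ is a diffusion whose drift and covariance are affine in the state. Only one variance factor carries noise, as in the coordinates of \cite{ABB}. Since $\sum_iq_i=O(p\log p)$, the number of variance factors satisfies
\begin{equation}\label{count}
n\le c\,m\,p\log p
\end{equation}
with an absolute constant $c$. The numbers $w_i$ and $\gamma_i$ depend only on $H$ and $p$.

\begin{proposition}\label{wellposed}
The model of order $p$ has a unique strong solution with $V^p\ge0$. The factors $(Y,Z)$ are continuous on $[0,T]$, $S^p$ is a martingale, and
\begin{equation}\label{mass}
\E\int_{T_{k-1}}^{T_k}L(\ell(s))V^p_sds\le\Theta,\qquad1\le k\le m.
\end{equation}
\end{proposition}

\subsection{Convergence result}

Define $X^p$, $R^p_k$ and $\varphi^p$ from $(S^p,V^p)$ as in Section \ref{sec:model}.

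\begin{theorem}\label{main1}
(i) There are constants $c$ and $p_0$, independent of the dates and of their number, such that for $p\ge p_0$,
$$
|\varphi^p(u,v)-\varphi(u,v)|\le c\,m\,p^{10}2^{-p},\qquad u\in[-p,p]^m,\quad v\in[0,p^2]^m.
$$
(ii) There are constants $C,c>0$, depending on the model and on the dates, such that
$$
d_{\rm TV}\big((S^p_{T_1},\dots,S^p_{T_m}),(S_{T_1},\dots,S_{T_m})\big)\le Ce^{-cp}.
$$
In particular, by \eqref{count}, for every large $n$ one of these models has at most $n$ factors and a total variation error at most $C\exp(-c'n/\log n)$, with $c'>0$.
\end{theorem}

Both prices being martingales, the same rate holds for calls by put-call parity. The proof is in Section \ref{proof1}.

\section{The particular case of a single maturity}\label{sec:one}

Call $(\eta,\varrho)$ admissible if $\eta\ge0$ is locally square integrable on $[0,T)$ and $\varrho:[0,T)\to[-1,1]$ is measurable. We consider the one-factor model
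\begin{equation}\label{onefactor}
d\bar S_t=\bar S_t\sqrt{\xi(t)Y_t}\,d\bar W_t,\qquad dY_t=\eta(t)\sqrt{Y_t}\,d\bar B_t,\qquad d\langle\bar W,\bar B\rangle_t=\varrho(t)dt,
\end{equation}
with $\bar S_0=S_0$ and $Y_0=1$. The non-negative martingale $Y$ converges at $T$, so $\bar S_T$ is well defined. The variance $\xi Y$ has the same forward curve as $V$. When $\xi$ is differentiable, it is a square-root process with mean reversion $-\xi'/\xi$, zero long-term level and volatility of variance $\eta\sqrt\xi$.

\begin{theorem}\label{main2}
There is an admissible pair $(\eta,\varrho)$, unique up to null sets, such that $\bar S_T$ and $S_T$ have the same law. Both functions are continuous on $[0,T)$, with $\eta>0$, $|\varrho|<1$ and
$$
\varrho(0)=\rho,\qquad\eta(0)\sqrt{V_0}=\nu V_0/\Theta .
$$
\end{theorem}

For $\theta=0$, the initial volatility of variance is $\nu\Gamma(3/2-H)T^{H-1/2}$. Since $\Theta$ is strictly increasing in $T$, no model \eqref{onefactor} can match two maturities.

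The theorem rests on two properties of the fractional Riccati equation. For $0\le\Re z\le1$, let $\psi(\cdot,z)$ solve $\psi=K*F(z,\psi)$. Then $\chi=\psi/z$ solves
\begin{equation}\label{chi}
\chi=K*\big(zq(\chi)-\tfrac12-\lambda\chi\big),\qquad q(x)=\tfrac12(1+2\rho\nu x+\nu^2x^2).
\end{equation}
Let $\Hh$ be the open upper half-plane. A Pick function is a holomorphic map $\Hh\to\Hh\cup\R$. We write $\mathcal P$ for the set of Pick functions that extend holomorphically across $(0,1)$ with real values there.

\begin{proposition}\label{pick}
For every $t\in[0,T]$, $\chi(t,\cdot)$ extends to an element of $\mathcal P$.
\end{proposition}

\begin{proposition}\label{asymp}
Let $\chi_\infty=(-\rho+i\sqrt{1-\rho^2})/\nu$. There are $c,R>0$ such that
$$
|\chi(t,z)-\chi_\infty|\le\frac c{|z|t^\alpha}\qquad\text{for all }t\in(0,T]\text{ and }z\in\Hh\text{ with }|z|t^\alpha>R.
$$
\end{proposition}

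This estimate holds up to the real axis, which is a feature of rough models: for $H=1/2$, $\chi(t,\cdot)$ has infinitely many real poles. It is the source of the continuity of $\eta$ and $\varrho$.

\section{Proofs}\label{sec:proofs}

The letters $c$ and $C$ stand for positive constants whose values may change.

\subsection{Proof of Proposition \ref{wellposed}}

We argue by induction on the period. On $[T_{k-1},T_k)$, the system for $(Y^i)_{i\ge0}$ has a linear drift with locally bounded coefficients, plus a non-negative integrable source known at time $T_{k-1}$. Its only noise is of square-root type and acts on $Y^0$. After replacing $Y^0$ by its positive part in the coefficients, the argument of Yamada and Watanabe \cite{YW} gives a unique strong solution. It is non-negative, because the drift of $Y^0$ is non-negative when $Y^0\le0$.

Let $P_s=\int_0^sV^p_t\int_s^\infty\Pi^p(t,r)dr\,dt$ and $N=Y^0+P$. By \eqref{Y0} and the continuity of $Y^0$ at the earlier dates,
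$$
N_s=\int_0^s(\vartheta(t)-\lambda V^p_t)dt+\nu\int_0^s\sqrt{V^p_t}\,dB_t.
$$
Since $N\ge0$, Fatou's lemma gives $\E[N_s]\le\Theta$. By Lemma \ref{positive}, $N_s\ge\int_{T_{k-1}}^sL(\ell(t))V^p_tdt$, and \eqref{mass} follows. As $\Lambda$ is a constant multiple of $L\circ\ell$, the processes $N$, $P$ and $Z$ converge at $T_k$, and hence so does $Y^0$. Its limit is zero, because $Y^0/\ell$ is integrable by \eqref{mass}. The other $Y^i$ tend to zero by dominated convergence. This completes the induction.

Let $\tau_j$ be the first time at which $\int_0^\cdot V^p$ reaches $j$, capped at $T$. Under the probability with density $S^p_{\tau_j}/S_0$, the drift of $N$ before $\tau_j$ is at most $\vartheta+\nu N/\varepsilon$. Since $1/\varepsilon$ is integrable, the mean of $N_{\tau_j}$ under this probability is bounded in $j$. As $N_s\ge L(T)\int_0^sV^p$, it follows that $\E[S^p_{\tau_j}\log S^p_{\tau_j}]$ is bounded. Hence $S^p$ is a martingale. \qed

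\subsection{Proof of Theorem \ref{main1}}\label{proof1}

Let $\Psi$ be given by Proposition \ref{steps} with $U=p$. Until the proof of (ii), constants do not depend on the dates.

\begin{lemma}[Analyticity]\label{analytic}
There is $c_0>0$ such that, for every $s\in[0,T)$, $\Psi$ agrees to the right of $s$ with a function that is holomorphic and bounded by $cp^2$ on the disc $|r-s|\le c_0p^{-6}\ell(s)$.
\end{lemma}

\begin{proof}
Let $f(t)=\Psi(T_k-t)$ for $0\le t\le T_k-T_{k-1}$, and $F_k=F(iu_k,\cdot)-v_k$. Then $f=f_0+K*F_k(f)$, where
$$
f_0(t)=\int_{T_k}^TK(t+r-T_k)\big(F(z(r),\Psi(r))-v(r)\big)dr.
$$
For complex $\zeta$ with $|\zeta-1|\le1/2$ and $x\ge0$, we have $|K(\zeta t+x)-K(t+x)|\le c|\zeta-1|K(t+x)$. Thus $d_\zeta=f_0(\zeta\,\cdot)-f_0$ is holomorphic in $\zeta$, and $\|d_\zeta\|_\infty\le cp^4|\zeta-1|$. We look for a solution of
\begin{equation}\label{dilated}
f^\zeta=f_0(\zeta\,\cdot)+\zeta^\alpha K*F_k(f^\zeta)
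\end{equation}
of the form $f+d_\zeta+e$. With $a=F_k'(f)$, the equation becomes $e=K*(ae+b(e))$, where
$$
b(e)=ad_\zeta+\tfrac{\nu^2}2(d_\zeta+e)^2+(\zeta^\alpha-1)F_k(f+d_\zeta+e).
$$
We have $|a|\le cp^2$ and $\Re a\le0$. By Lemma \ref{lin}, the operator which sends $b$ to the solution of $e=K*(ae+b)$ has norm at most $\int_0^TK$. If $|\zeta-1|\le c_0p^{-6}$ and $\|e\|_\infty,\|e'\|_\infty\le r_0\le1$, then
$$
\|b(e)\|_\infty\le c(c_0+r_0^2),\qquad\|b(e)-b(e')\|_\infty\le c(c_0+r_0)\|e-e'\|_\infty .
$$
Choosing first $r_0$ and then $c_0$ small, we get a contraction of the ball of radius $r_0$. Its fixed point is holomorphic in $\zeta$. For real $\zeta\le1$, the function $f(\zeta\,\cdot)$ also solves \eqref{dilated}, so it equals $f^\zeta$. The required extension takes the value $f^\zeta(\ell(s))$ at $r=T_k-\zeta\ell(s)$.
\end{proof}

\begin{lemma}[Consistency]\label{consistent}
For large $p$ and every $s\in(0,T)$ which is not a date,
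$$
|D\Psi(s)-D^p\Psi(s)|\le cp^{10}2^{-p}L(\ell(s)).
$$
\end{lemma}

\begin{proof}
Let $M=cp^2$ bound $\Psi$ and its extensions, and let $\beta=4p2^{-I}\in[2p^{-7},4p^{-7}]$. We take $p$ so large that $2\beta\le c_0p^{-6}$. Let $s$ be in the $k$-th period and $t=\ell(s)$.

\emph{The current period.} The function $g(x)=\Psi(T_k-te^{-x})$ is bounded by $M$ on $\R_+$. By Lemma \ref{analytic}, it extends holomorphically to $|x|\le\beta$ with the same bound. Put
$$
G(y)=y^{-2}\int_0^\infty\big(g(0)-g(x)\big)e^{-x/y}dx,\qquad G(0)=-g'(0)=-t\Psi'(s).
$$
Substitute $r=T_k-te^{-x}$ and use \eqref{binom} and \eqref{current}. The contribution of $(s,T_k)$ to $D\Psi(s)$ is $t^{-\alpha}\int Gd\mu$. Its contribution to $D^p\Psi(s)$, including the derivative term, is $t^{-\alpha}\int Gd\mu^p$. The moments of $\mu$ and $\mu^p$ agree on each block. So it suffices to approximate $G$ on each block, within $cMp^82^{-p}$, by a polynomial of degree less than $p$.

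The function $G$ is holomorphic for $\Re y>0$, where $|G(y)|\le2M/\Re y$. On a block $(y_1,2y_1]$, its Taylor polynomial at the midpoint therefore has error at most $8M2^{-p}/y_1\le16Mp^82^{-p}$.

For the first block, let $g_j$ be the Taylor coefficients of $g$, so that $|g_j|\le M\beta^{-j}$. Treating $x\le\beta/2$ and $x\ge\beta/2$ separately, we find
$$
\Big|g(x)-\sum_{j\le p}g_jx^j\Big|\le3M(2x/\beta)^{p+1},\qquad x\ge0.
$$
Hence, for $0\le y\le2^{-I}=\beta/(4p)$,
$$
\Big|G(y)+\sum_{j=1}^pj!\,g_jy^{j-1}\Big|\le3M(p+1)!\,(2/\beta)^{p+1}y^p\le\frac{6M(p+1)}\beta2^{-p}\le cMp^82^{-p}.
$$

\emph{The later periods.} Let $J_i$ be a cell of a later period $[a,b)$, and write $w=\Pi(\cdot-s)$ and $w^p=\Pi^p(s,\cdot)$. The error on this cell is $|\int_{J_i}(w-w^p)\Psi|$. For $i<I$, it is at most $cMp2^{-p}\int_{J_i}w$ by \eqref{relative}.

For $i\ge I$, the cell lies within $2^{-i}(b-a)$ of $a$, while $\Psi$ extends to the disc of radius $2^{1-I}(b-a)$ around $a$. Its Taylor polynomial of degree $q_i-1$ thus has error at most $2M2^{-(i-I+1)q_i}\le2M2^{-p}$ on $J_i$. This polynomial is orthogonal to $w-w^p$, and $\int_{J_i}|w-w^p|\le2\int_{J_i}w$ by Lemma \ref{positive}. So the error is at most $4M2^{-p}\int_{J_i}w$.

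Summing over all cells gives at most $cMp2^{-p}L(t)$. The two kernels agree after $T$.
\end{proof}

\paragraph{Proof of (i).} We insert the solution $\Psi$ of the rough equation into the model of order $p$. Let
$$
A_s=\int_0^s\big(z\,dX^p-vV^pdt\big)+\Psi(s)Y^0_s+\int_s^T\Psi(r)\Big(\vartheta(r)+\int_0^s\Pi^p(t,r)V^p_tdt\Big)dr.
$$
This process is continuous, $e^{A_0}=\varphi(u,v)$ and $\E[e^{A_T}]=\varphi^p(u,v)$. Moreover $|e^A|\le1$, since $z$ is imaginary, $\Re\Psi\le0$ and $\Pi^p\ge0$. Between the dates, It\^o's formula, \eqref{Y0} and \eqref{march} show that the drift of $e^A$ is
$$
e^{A_s}V^p_s\big(F(z(s),\Psi(s))-v(s)-D^p\Psi(s)\big)=e^{A_s}V^p_s\big(D\Psi(s)-D^p\Psi(s)\big).
$$
By Lemma \ref{consistent} and \eqref{mass}, the expected integral of its modulus is at most $cm\Theta p^{10}2^{-p}$. The local martingale part of $e^A$ is then dominated by an integrable variable, so it has mean zero. This proves (i).

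\paragraph{Proof of (ii).} We first show that
\begin{equation}\label{smallball}
\E[e^{-xR_k}]\le Ce^{-c\sqrt x},\qquad x\ge1.
\end{equation}
Take $u=0$, $v_k=x$ and $v_j=0$ for $j\ne k$. Then $\Psi\le0$, and $\Psi$ vanishes after $T_k$. With $\Delta=T_k-T_{k-1}$, the function $f=\Psi(T_k-\cdot)$ solves $f=K*(-x-\lambda f+\nu^2f^2/2)$ on $[0,\Delta]$. Lemma \ref{lin}, applied to the difference between $f$ and the negative root of this quadratic, gives $|f|\le\sqrt{2x}/\nu$. Convolving the equation with $L$, we get
$$
x\Delta=\int_0^\Delta\big(\lambda|f|+\tfrac{\nu^2}2f^2\big)+(L*|f|)(\Delta)\le C\sqrt x\Big(1+\int_0^\Delta|f|\Big).
$$
Since $\vartheta\ge V_0L(T)>0$, \eqref{smallball} follows from Proposition \ref{steps}.

Let $x=(1-\rho^2)p^2/2$. By \eqref{smallball} and (i), $\E[e^{-xR_k}]$ and $\E[e^{-xR^p_k}]$ are at most $Ce^{-cp}$. In both models, conditionally on the variance and on $B$, the log-returns over the periods are independent Gaussian variables. Their variances are $(1-\rho^2)R_k$ and $(1-\rho^2)R^p_k$ respectively. Hence $|\varphi(u,0)|+|\varphi^p(u,0)|\le Ce^{-cp}$ as soon as some $|u_k|$ exceeds $p$. Together with (i) and Markov's inequality, this gives $\delta=Ce^{-cp}$ such that
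$$
\sup_{u\in\R^m}|\varphi^p(u,0)-\varphi(u,0)|\le\delta,\qquad\P(R_k\le p^{-2})+\P(R^p_k\le p^{-2})\le\delta.
$$

Now add to both vectors of log-returns an independent $\mathcal N(0,h^2\,\mathrm{Id})$ vector, with $h\le1$. By conditional normality, this moves each law by at most $m\delta+Chp$ in total variation. By Fourier inversion, the two smoothed densities differ by at most $C\delta h^{-m}$. Their first moments are bounded uniformly in $p$ by \eqref{mass}, so their mass outside $[-1/h,1/h]^m$ is at most $Ch$. The distance in (ii) is therefore at most $C(hp+\delta h^{-2m})$. We conclude by taking $h=\delta^{1/(2m+1)}$. \qed

\subsection{Proof of Proposition \ref{pick}}

First replace $K$ by $K^n(t)=\sum_{i\le n}c_ie^{-x_it}$, with $c_i>0$ and distinct $x_i>0$. Its Laplace transform $\widehat K^n$ decreases between its poles. It therefore has $n-1$ simple zeros $-d_j<0$, and
$$
\frac1{\widehat K^n(s)}=\frac s{K^n(0)}+\beta_0-\sum_{j=1}^{n-1}\frac{\beta_jd_j}{s+d_j},\qquad\beta_0\in\R,\quad\beta_j>0.
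$$
So \eqref{chi} is equivalent to the system
$$
\chi'=P(\chi)+K^n(0)\sum_j\beta_j(\chi_j-\chi),\qquad\chi_j'=d_j(\chi-\chi_j),
$$
started at zero, where $P$ is the sum of $K^n(0)zq$ and a real affine function. Let $z\in\Hh$. As $\Im\chi'(0)>0$, all the components lie in $\Hh$ for small $t>0$.

The function $\phi(x)=(1+|x|^2)/\Im x\ge2$ is convex on $\Hh$ and has compact sublevel sets. Its derivatives at $x$ in the directions $1$, $x$ and $x^2$ are
$$
\frac{2\Re x}{\Im x},\qquad\frac{|x|^2-1}{\Im x},\qquad-\frac{2\Re x}{\Im x},
$$
and their moduli are at most $\phi(x)$. For real $a,b$, its derivative in the direction $i(ax+b)^2$ is
$$
2b^2+a^2(1-|x|^2)-(1+|x|^2)\frac{(a\Re x+b)^2}{(\Im x)^2}\le a^2+2b^2.
$$
Since $q$ is a sum of two such squares and $\Im z>0$, the derivative of $\phi$ in the direction $P(x)$ is at most $C\phi(x)$. By convexity, its derivative in the direction $x'-x$ is at most $\phi(x')$ for $x'\in\Hh$. Hence $\phi(\chi)+\sum_j\phi(\chi_j)$ grows at most exponentially. The solution is therefore global and stays in $\Hh$.

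For $z\in(0,1)$ the solution is also global, and real \cite{AE}. By holomorphic dependence on $z$, the function $\chi^n(t,\cdot)$ associated with $K^n$ belongs to $\mathcal P$. For the kernels constructed in \cite{AE}, Theorem 4.1 of that paper gives $\chi^n(t,z)\to\chi(t,z)$ whenever $0\le\Re z\le1$ and $z\ne0$. Lemma \ref{closed} ends the proof. \qed

\subsection{Proof of Proposition \ref{asymp}}

Let $\bar\rho=\sqrt{1-\rho^2}$ and $y=\nu\bar\rho z/(2i)$. When $z$ is on the positive imaginary axis, $y>0$ and a rescaling of time in \eqref{chi} gives
\begin{equation}\label{scaling}
\frac\nu{i\bar\rho}\big(\chi(t,z)-\chi_\infty\big)=f(y^{1/\alpha}t,1/y).
\end{equation}
Here $f(\cdot,\kappa)$ solves
$$
f=f_0+K*\big(-2f+N_\kappa(f)\big),\qquad N_\kappa(x)=-x^2+\kappa(d-\lambda x),
$$
with $f_0=-1-i\rho/\bar\rho$ and $d=i\nu(1/2+\lambda\chi_\infty)/\bar\rho$. We will continue $f$ to complex times.

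\paragraph{Real times.} Let $\kappa=0$. On the interval of existence, $x=1+\Re f$ solves $x=K*(1+(\Im f)^2-x^2)$, so $x\ge0$ by Lemma \ref{lin}. The same lemma, applied to $f=f_0-K*((2+f)f)$, shows that $f$ is global and that $|f(\tau,0)|\le c_1(1+\tau)^{-\alpha}$. Given $\tau_0\ge1$, the implicit function theorem in $C[0,\tau_0]$ yields $\kappa_0\le1$ with the following property. For $|\kappa|<\kappa_0$, the solution exists on $[0,\tau_0]$, is holomorphic in $\kappa$, and is bounded by $2c_1(1+\tau)^{-\alpha}$.

\paragraph{Complex times.} In terms of Mittag-Leffler functions, the equation reads
\begin{equation}\label{voc}
f(\tau,\kappa)=f_0E_\alpha(-2\tau^\alpha)+\int_0^\tau e(\tau-s)N_\kappa(f(s,\kappa))ds,\qquad e(\tau)=\tau^{\alpha-1}E_{\alpha,\alpha}(-2\tau^\alpha).
\end{equation}
Since $1/2<\alpha<1$, we can choose $\omega$ with $\frac\pi{2\alpha}<\omega<\min(\pi,\frac\pi\alpha-\frac\pi2)$. On $\Sigma=\{|\arg\tau|<\omega\}$, the classical expansions \cite[Theorem 1.4]{Po} give
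$$
|E_\alpha(-2\tau^\alpha)|\le c|\tau|^{-\alpha},\qquad|e(\tau)|\le c\,\bar e(|\tau|),\qquad\bar e(r)=\min(r^{\alpha-1},r^{-\alpha-1}).
$$
For $\tau\in\Omega=\tau_0+\Sigma$, we integrate in \eqref{voc} along $[0,\tau_0]\cup[\tau_0,\tau]$, a path of length $l=\tau_0+|\tau-\tau_0|$. If $s$ is the point of this path at arc length $r<l$, then $\tau-s\in\Sigma$ and $|\tau-s|\ge(l-r)\cos(\omega/2)$.

On the first segment we use the solution already constructed. The right-hand side of \eqref{voc} then defines a map $\mathcal T$ on the holomorphic functions on $\Omega\times\{|\kappa|<\kappa_0\}$ that satisfy
\begin{equation}\label{ball}
|f(\tau,\kappa)|\le M\big((1+l)^{-\alpha}+|\kappa|\big),
\end{equation}
where $M\ge2c_1$. We have $|N_\kappa(x)|\le c(|x|^2+|\kappa|)$, the function $\bar e$ is integrable, and $\int_0^l\bar e(l-r)(1+r)^{-2\alpha}dr\le c(1+l)^{-2\alpha}$. Hence, with $c_2$ independent of $M$, $\tau_0$ and $\kappa_0$,
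\begin{align*}
|\mathcal Tf|&\le c_2\big(1+M^2(\tau_0^{-\alpha}+\kappa_0)\big)\big((1+l)^{-\alpha}+|\kappa|\big),\\
\|\mathcal Tf-\mathcal T\tilde f\|_\infty&\le c_2(1+M)(\tau_0^{-\alpha}+\kappa_0)\|f-\tilde f\|_\infty.
\end{align*}
Take $M=2\max(c_1,c_2)$, then $\tau_0$ large, then $\kappa_0$ small. Then $\mathcal T$ is a contraction of the set \eqref{ball}. By uniqueness, its fixed point agrees with the real-time solution for $\tau>\tau_0$.

\paragraph{Conclusion.} For $z\in\Hh$ we have $|\arg y^{1/\alpha}|<\pi/(2\alpha)$. For large $R$, the right-hand side of \eqref{scaling} is therefore holomorphic on the connected set $\{z\in\Hh:|z|t^\alpha>R\}$, for every $t\in(0,T]$. So is the left-hand side, by Proposition \ref{pick}. The two sides agree on the imaginary axis, hence on the whole set. The estimate follows from \eqref{ball}. \qed

\subsection{Proof of Theorem \ref{main2}}

Set $k(t)=\frac12\int_t^T\xi$ and
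$$
\mathsf m(z)=k(0)+\int_0^T\chi(t,z)\vartheta(T-t)dt.
$$
By Proposition \ref{pick} and Lemma \ref{closed}, $\chi$ is jointly continuous and $\mathsf m\in\mathcal P$. By \eqref{transform},
\begin{equation}\label{mgf}
\E[e^{zX_T}]=\exp\big(z(\mathsf m(z)-k(0))\big),\qquad0<z<1,
\end{equation}
and these values determine the law of $X_T$. Since $\E[X_T]=-k(0)$ and $\E[e^{X_T}]=1$, we have $\mathsf m(0+)=0$ and $\mathsf m(1-)=k(0)$.

\paragraph{The spectral measure of $\mathsf m$.} Let $y_t=2Rt^{-\alpha}$. By Proposition \ref{asymp}, $\chi(t,\cdot)$ is bounded at infinity, so its imaginary part is the Poisson integral of a measure $\sigma_t$. On $|x|>y_t$, this measure has density $\Im\chi_\infty+f_t(x)$ with $|f_t(x)|\le c/(|x|t^\alpha)$. Also $\sigma_t([-y_t,y_t])\le2\pi y_t\Im\chi(t,iy_t)\le ct^{-\alpha}$. Thus
$$
\sigma_t=(\Im\chi_\infty+f_t)dx+\sigma_t',\qquad\|f_t\|_{L^2}\le ct^{-\alpha/2},\qquad|\sigma_t'|(\R)\le ct^{-\alpha}.
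$$
As $t^{-\alpha}\vartheta(T-t)$ is integrable, $\mathsf m$ satisfies the assumption of Proposition \ref{krein}. It is therefore the Weyl function of a system $Q^{h(r)}$, $r\ge0$, with $h$ continuous.

The Schwarz--Pick lemma gives $|\chi(t,iy)+i|\le(y_t/y)|\chi(t,iy_t)+i|$ for $y\le y_t$. So $|\chi(t,iy)|\le ct^{-\alpha}$ for all $y\ge1$, and by dominated convergence
\begin{equation}\label{h0}
h(0)=\lim_{y\to\infty}\mathsf m(iy)=k(0)+\Theta\chi_\infty.
\end{equation}

\paragraph{Heston models as canonical systems.} To an admissible pair we associate the polynomials
\begin{equation}\label{Qt}
Q_t(\omega)=\tfrac12\Big(\xi(t)+2\varrho(t)\eta(t)\sqrt{\xi(t)}\,(\omega-k(t))+\eta(t)^2(\omega-k(t))^2\Big),
\end{equation}
which are non-negative on $\R$. Note that $k'=-Q_t(k)$. Let $z\in(0,1)$ and $\tau\le T$. Suppose that $\omega'=-zQ_t(\omega)$ and $\omega\le k$ on $[0,\tau)$, with $\omega(\tau-)=k(\tau)$. By It\^o's formula, $(\bar S_t/S_0)^z\exp(z(\omega(t)-k(t))Y_t)$ is a local martingale on $[0,\tau)$. Its values at stopping times are bounded in $L^{1/z}$, so
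\begin{equation}\label{verif}
\E[(\bar S_\tau/S_0)^z]=\exp\big(z(\omega(0)-k(0))\big).
\end{equation}

\paragraph{Existence.} Let $r\mapsto\mathsf m_r(z)$ solve $\omega'=-zQ^{h(r)}(\omega)$ with $\omega(0)=\mathsf m(z)$. For $z\in\Hh$ it stays in $\overline\Hh$, and for $z\in(0,1)$ it decreases as long as it is finite. We claim that $0\le\mathsf m_r\le k(0)$ on $(0,1)$ for all $r$.

This holds for $r=0$. If it holds at $r_0$, then $\mathsf m_r$ is finite on $(0,1)$ for $r$ slightly larger than $r_0$. So $\mathsf m_r$ belongs to $\mathcal P$, and it is non-decreasing in $z$. Since $\mathsf m_r(0+)=0$ by continuous dependence, it is non-negative. The condition is also closed in $r$, which proves the claim.

The function $\kappa(r)=\mathsf m_r(1-)$ solves $\kappa'=-Q^{h(r)}(\kappa)<0$ with $\kappa(0)=k(0)$. Suppose that its limit $\kappa_\infty$ is positive, and choose $z\in(0,1)$ with $\mathsf m(z)<\kappa_\infty/2$. The points $\mathsf m_r(z)$ and $\kappa(r)$ are then bounded and stay $\kappa_\infty/2$ apart. Hence
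$$
{\rm tr}\,Q^{h(r)}\le C\big(Q^{h(r)}(\mathsf m_r(z))+Q^{h(r)}(\kappa(r))\big).
$$
The right-hand side is integrable on $\R_+$, whereas the trace is at least one. So $\kappa_\infty=0$.

The relation $\kappa(r(t))=k(t)$ thus defines a $C^1$ diffeomorphism $r:[0,T)\to[0,\infty)$. With $g(t)=h(r(t))-k(t)\in\Hh$, we have for real $x$
$$
r'(t)Q^{h(r(t))}(k(t)+x)=\frac{\xi(t)}2\,\frac{|x-g(t)|^2}{|g(t)|^2}.
$$
This is \eqref{Qt} with the continuous functions
$$
\eta=\sqrt\xi/|g|>0,\qquad\varrho=-\Re g/|g|\in(-1,1).
$$
The function $\omega(t)=\mathsf m_{r(t)}(z)$ lies in $[0,k(t)]$. Hence \eqref{verif} applies with $\tau=T$, and \eqref{mgf} shows that $\bar S_T$ has the law of $S_T$. The values at $t=0$ follow from \eqref{h0}.

\paragraph{Uniqueness.} Take any admissible pair with the right terminal law, and define $Q_t$ by \eqref{Qt}. If its trace is integrable on $[0,T)$, set $Q_t(\omega)=\omega^2$ for $t\ge T$. In both cases we obtain a system in the sense of Appendix \ref{app:can}.

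For $\tau<T$, let $\omega^\tau(\cdot,z)$ solve $\omega'=-zQ_t(\omega)$ with $\omega(\tau)=k(\tau)$. For $z\in(0,1)$, comparison gives $k(\tau)\le\omega^\tau\le k$ on $[0,\tau]$. So $\omega^\tau(0,\cdot)\in\mathcal P$ and \eqref{verif} applies. As $\tau\uparrow T$, uniform integrability and \eqref{mgf} give $\omega^\tau(0,\cdot)\to\mathsf m$ on $(0,1)$, hence on $\Hh$ by Lemma \ref{closed}.

On $\Hh$, this limit is the Weyl function of $Q$. If the trace is not integrable on $[0,T)$, this follows from Theorem \ref{dB}(i). Otherwise the limit is the initial value of the solution which vanishes on $[T,\infty)$, and that solution stays in $\overline\Hh$.

By Theorem \ref{dB}(ii), $Q$ is a time change of the system constructed above. In both systems, the strictly decreasing function $k$ is the solution for $z=1$ started at $k(0)$. The time change is therefore the identity. The polynomials \eqref{Qt} agree almost everywhere, and so do $\eta$ and $\varrho$. \qed

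\appendix
\section*{Appendix}

\section{Linear Volterra equations}

\begin{lemma}\label{lin}
Let $a,b$ be continuous complex functions and let $x=x_0+K*(ax+b)$ with $x_0$ constant.
\begin{itemize}
\item[(i)] If $a$ is real, $x_0\ge0$ and $b\ge0$, then $x\ge0$.
\item[(ii)] We have $|x|\le y$, where $y=|x_0|+K*(\Re(a)y+|b|)$.
\item[(iii)] If $x_0=0$ and $\Re a\le0$, then $|x|\le K*|b|$. If $b=0$ and $\Re a\le-1$, then $|x(t)|\le|x_0|E_\alpha(-t^\alpha)\le c|x_0|(1+t)^{-\alpha}$.
\end{itemize}
\end{lemma}

Parts (i) and (ii) are proved in \cite[Appendix C]{AE}. Part (iii) follows by applying (i) to $y$ and to the difference between the stated bound and $y$.

\section{Pick functions and canonical systems}\label{app:can}

\begin{lemma}\label{closed}
Elements of $\mathcal P$ are non-decreasing on $(0,1)$. If a sequence in $\mathcal P$ converges pointwise on $(0,1)$, it converges locally uniformly on $\Hh\cup(0,1)$ to an element of $\mathcal P$.
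\end{lemma}

\begin{proof}
By Nevanlinna's representation \cite{Do}, the elements of $\mathcal P$ are the functions
$$
f(\tfrac12+\zeta)=f(\tfrac12)+\int_{[-2,2]}\frac\zeta{1-y\zeta}\,\sigma(dy),
$$
with $\sigma$ a finite measure. The mass of $\sigma$ is at most $6(f(3/4)-f(1/2))$, and the claim follows by weak compactness.
\end{proof}

A \emph{system} is a measurable family $(Q_r)_{0\le r<R}$ of real polynomials $Q_r(\omega)=a_r\omega^2+2b_r\omega+c_r$ that are non-negative on $\R$. We require ${\rm tr}\,Q_r=a_r+c_r$ to be positive and locally integrable on $[0,R)$, with infinite integral. The equation $\omega'=-zQ_r(\omega)$ on the Riemann sphere is the projective form of a canonical system. Let $\overline\Hh$ be the closure of $\Hh$ in the sphere. The next theorem is due to Weyl and de Branges, see \cite{dB} and \cite[Chapters 3 and 5]{Re}.

\begin{theorem}\label{dB}
(i) For $z\in\Hh$, the maps $\omega(r)\mapsto\omega(0)$ send $\overline\Hh$ onto nested discs, which shrink to a point $\mathsf m(z)$ as $r\uparrow R$. Thus $\mathsf m(z)$ is the only initial value for which the solution stays in $\overline\Hh$. The Weyl function $\mathsf m$ is a Pick function or is identically $\infty$.

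(ii) Two systems with the same Weyl function agree almost everywhere, once each is parametrized so that its trace is one.
\end{theorem}

By (i), if systems on $\R_+$ converge locally in $L^1$ to a system, then their Weyl functions converge pointwise on the sphere. For $h\in\Hh$, we set
$$
Q^h(\omega)=\frac{(\omega-h)(\omega-\bar h)}{2\Im h},\qquad B_h(\omega)=\frac{\omega-h}{\omega-\bar h}.
$$
The following result is a form of Krein's theorem on accelerants, see \cite{De}. We prove the version we need by periodization, an idea used in \cite{PZ,BG}.

\begin{proposition}\label{krein}
Let $\mathsf m$ be a Pick function whose imaginary part is the Poisson integral of $\sigma=(c_*+f)dx+\sigma'$, where $c_*>0$, $f\in L^2(\R)$ and $\sigma'$ is a finite signed measure. Then $\mathsf m$ is the Weyl function of $(Q^{h(r)})_{r\ge0}$ for some continuous $h:\R_+\to\Hh$, and $h(0)=\lim_{y\to\infty}\mathsf m(iy)$.
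\end{proposition}

\begin{proof}
\emph{Periodization.} For $\delta>0$ and $|\zeta|<1$, let
$$
\sigma_\delta(dx)=\frac\delta{2\pi}\Big(\frac{\sin(\delta x/2)}{\delta x/2}\Big)^2\sigma(dx),\qquad M_\delta(\zeta)=a_\delta+i\int\frac{e^{i\delta x}+\zeta}{e^{i\delta x}-\zeta}\,\sigma_\delta(dx),
$$
where $a_\delta\in\R$ is chosen so that $\Re M_\delta(e^{-\delta})=\Re\mathsf m(i)$. Fix $z\in\Hh$ and write $\Im M_\delta(e^{i\delta z})$ as an integral against $\sigma$. The integrand tends to the Poisson kernel as $\delta\to0$. It is bounded by $C/(1+x^2)$, because $|e^{i\delta x}-e^{i\delta z}|\ge c(\delta+|\sin(\delta x/2)|)$. Hence $M_\delta(e^{i\delta z})\to\mathsf m(z)$ on $\Hh$.

\emph{Schur's algorithm.} Define $M^0=M_\delta$, $h_j=M^j(0)$ and $B_{h_j}(M^{j+1}(\zeta))=\zeta^{-1}B_{h_j}(M^j(\zeta))$. Since $c_*\notin L^1+L^2$, the measure $\sigma$ is not carried by a countable set. So the algorithm does not stop, and every $M^j$ maps the disc into $\Hh$. Along a solution of $\omega'=-zQ^h(\omega)$, the product $e^{izr}B_h(\omega(r))$ is constant. Therefore $M_\delta(e^{i\delta z})$ is the Weyl function associated with the step function $h^\delta(r)=h_{\lfloor r/\delta\rfloor}$.

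The numbers $s_j=|B_{h_j}(h_{j+1})|$ are the moduli of the Schur parameters. By the theorems of Geronimus and Szeg\H o \cite[Chapters 1 and 3]{Si},
\begin{equation}\label{szego}
\prod_{j<N}(1-s_j^2)=\frac1{\sigma_\delta(\R)}\min_{x_1,\dots,x_N\in\mathbb C}\int\Big|1-\sum_{j=1}^Nx_je^{ij\delta x}\Big|^2\sigma_\delta(dx).
\end{equation}

\emph{Equicontinuity.} Fix $R>0$. For $u\in L^2(0,R)$, let $\hat u(x)=\int u(s)e^{isx}ds$ and
$$
\mathcal E(u)=\frac1{2\pi}\int|\hat u|^2d\sigma=c_*\|u\|_2^2+\iint\kappa(s-t)u(s)\overline{u(t)}\,ds\,dt.
$$
Here $\kappa\in L^2+L^\infty$ is the Fourier transform of $(fdx+\sigma')/(2\pi)$. Since $\hat u$ is entire, $\mathcal E(u)>0$ for $u\ne0$. The integral operator is compact, so $\mathcal E(u)\ge c\|u\|_2^2$.

If $(N+1)\delta\le R$, the right-hand side of \eqref{szego} equals $\mathcal E(u_0-v)/\mathcal E(u_0)$, with $u_0=\mathbf 1_{[0,\delta)}$ and some $v\in L^2(\delta,R)$. The supports being disjoint,
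$$
\mathcal E(u_0-v)\ge\mathcal E(u_0)-2\delta\|\kappa\|_{L^2(-R,R)}\|v\|_2+c\|v\|_2^2\ge\mathcal E(u_0)-C\delta^2.
$$
As $\mathcal E(u_0)\ge c\delta$, we get $\sum_{j<N}s_j^2\le C\delta$ for small $\delta$. By the Cauchy--Schwarz inequality, the hyperbolic distance between $h_i$ and $h_j$ is at most $C\sqrt{\delta|i-j|}$ for $i,j\le N$.

\emph{Passage to the limit.} The point $h_0-a_\delta=i\mathcal E(u_0)/\delta$ stays in a compact subset of $\Hh$. Along a subsequence, $h^\delta-a_\delta$ thus converges locally uniformly to a continuous function $\tilde h:\R_+\to\Hh$. Then $M_\delta(e^{i\delta z})-a_\delta$ converges to the Weyl function associated with $\tilde h$. This function is finite by Theorem \ref{dB}(ii), since $\infty$ is the Weyl function of $Q\equiv1$. Hence $a_\delta$ converges to some $a\in\R$, and $h=\tilde h+a$ has Weyl function $\mathsf m$.

Finally, $\mathsf m(y\,\cdot)$ is the Weyl function associated with $h(\cdot/y)$. As $y\to\infty$, it tends to the Weyl function of the constant system $Q^{h(0)}$, which is $h(0)$.
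\end{proof}

\end{document}
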